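\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\lesi}{\lesssim}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}

\title[Singular integrals in the Sturm--Liouville setting]{Necessary and sufficient conditions for weighted norm inequalities associated with Sturm--Liouville expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L=\sum_{j=1}^n\delta_j^*\delta_j+c$ be a sum of arbitrary Sturm--Liouville operators on a product of intervals. For $1<p<\infty$ we characterize the weights $w$ for which the heat maximal functions and the Riesz transforms of $L$ and of its conjugate operators are bounded on $L^p_w$ and on its dual. For $n=1$ the answer is a Muckenhoupt condition on the two Weyl solutions. This gives a Hunt--Muckenhoupt--Wheeden theorem for all such expansions, including the Laguerre expansions of every type $\nu>-1$. The main step is a characterization of the $L^2$ weights for the maximal function and the square function of an arbitrary diffusion operator. No kernel bound, doubling condition or reverse H\"older inequality is used.
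\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We begin with the operators to be studied. Let $\Omega=I_1\times\dots\times I_n$ be a product of open intervals, and let $\varphi_j$ be a positive continuous function on $I_j$. Consider
\[
\delta_jf=\varphi_j\,\partial_j(f/\varphi_j),\qquad \delta_j^*f=-\varphi_j^{-1}\partial_j(\varphi_jf).
\]
We give $\delta_j$ either its maximal or its minimal domain in $L^2(I_j)$; the adjoint then has the other one. For a constant $c\ge0$, define on $L^2(\Omega,dx)$ the self-adjoint operator
\[
L=\sum_{j=1}^n\delta_j^*\delta_j+c.
\]
For smooth $\varphi_j$ this is $-\Delta+\sum_j\varphi_j''/\varphi_j+c$. It is the framework of Nowak and Stempak \cite{NS2} in Liouville normal form, and it contains the Hermite, Laguerre, Jacobi and Bessel operators. For example, the Laguerre operator $\mathcal L_\nu$, $\nu\in(-1,\infty)^n$, corresponds to maximal domains, $\varphi_j=x_j^{\nu_j+1/2}e^{-x_j^2/2}$ and $c=2\sum_j(\nu_j+1)$.

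Conjugate functions are expanded with respect to companions of $L$; see \cite{MS,NS3}. For $\alpha\in\{0,1\}^n$ put $\delta^\alpha_j=\delta_j$ if $\alpha_j=0$, and $\delta^\alpha_j=\delta_j^*$ if $\alpha_j=1$. Put also $\delta_0^\alpha=\sqrt c$, and set
\[
D_\alpha=(\delta_0^\alpha,\dots,\delta_n^\alpha),\qquad L_\alpha=D_\alpha^*D_\alpha .
\]
Thus $L_0=L$, and in the Laguerre case $L_\alpha=\mathcal L_{\nu+\alpha}+2|\alpha|$. The Riesz transforms are
\[
R^j_\alpha=\delta^\alpha_jL_\alpha^{-1/2},\qquad j=0,\dots,n,
\]
taken to be zero on the kernel of $L_\alpha$. For any operator $L=D^*D$, the maximal function and the square functions are
\[
\M_Lf=\sup_{t>0}|e^{-tL}f|,\quad
G_Lf=\Big(\int_0^\infty|tLe^{-tL}f|^2\frac{dt}t\Big)^{1/2},\quad
S_Lf=\Big(\int_0^\infty|De^{-tL}f|^2dt\Big)^{1/2}.
\]

For $L=-d^2/dx^2$ on $\mathbb R$, the weights for the maximal function and the Hilbert transform were determined by Muckenhoupt \cite{Mu1} and by Hunt, Muckenhoupt and Wheeden \cite{HMW}. For the expansions considered by Muckenhoupt and Stein \cite{MS} and their successors, the weighted theory has mostly been developed one operator at a time. In the Laguerre setting, $A_p$ weights were treated in \cite{NS1} for a restricted range of $\nu$. Bui \cite{B1,B2} reached all $\nu\in(-1,\infty)^n$, with weights in the classes $A_r\cap RH_s$ of Auscher and Martell \cite{AM}. Weights beyond $A_p$ were studied for Schr\"odinger operators with reverse H\"older potentials in \cite{BHS,Ba}, and for the Ornstein--Uhlenbeck maximal function in \cite{KM}. All of this work relies on kernel estimates. Without such estimates, Domelevo, Kriegler and Petermichl \cite{DKP} obtained an $H^\infty$ calculus on $L^2_w$ for Markov semigroups $T_t$ under the sufficient condition $\sup_t\|T_tw\,T_t(1/w)\|_\infty<\infty$.

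Our aim is a condition that is both necessary and sufficient, and that applies to all the operators above. Set $J^\alpha_t=(1+t^2L_\alpha)^{-1}$ and
\[
\Gamma=\big\{J_t^\alpha,\ t\delta_j^\alpha J^\alpha_t:\ t>0,\ 0\le j\le n,\ \alpha\in\{0,1\}^n\big\}.
\]
Recall that a family of operators is \emph{$\ell^2$-bounded} on $L^p_w$ if
\[
\Big\|\Big(\sum_i|T_if_i|^2\Big)^{1/2}\Big\|_{L^p_w}\le A\Big\|\Big(\sum_i|f_i|^2\Big)^{1/2}\Big\|_{L^p_w}
\]
for all finite choices of $T_i$ in the family. For $p=2$ this is just uniform boundedness.

\begin{thm}\label{thm1}
Let $1<p<\infty$ and let $w$ be any weight on $\Omega$. The following are equivalent.
\begin{enumerate}[{\rm (a)}]
\item $\Gamma$ is $\ell^2$-bounded on $L^p_w(\Omega)$.
\item All the operators $\M_{L_\alpha}$ and $R^j_\alpha$ are bounded on $L^p_w(\Omega)$ and on its dual $L^{p'}_{w^{1-p'}}(\Omega)$.
\end{enumerate}
In this case $G_{L_\alpha}$ and $S_{L_\alpha}$ are bounded on both spaces, and $L_\alpha$ has there a bounded $H^\infty$ calculus of angle less than $\pi/2$. The bounds depend only on $n$, $p$ and the constant in {\rm (a)}.
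\end{thm}

The weight need not be a product. Condition (a) involves only resolvents, and no summation over scales or cancellation between them.

For $n=1$ the condition is explicit. Write $I_1=(a,b)$ and $\delta=\delta_1$. For $\mu>\sqrt c$, the kernel of $(\delta^*\delta+\mu^2)^{-1}$ is $u_\mu(\min\{x,y\})v_\mu(\max\{x,y\})$, where $u_\mu,v_\mu$ are the positive Weyl solutions of $\delta^*\delta y+\mu^2y=0$. Put
\[
U_\mu=u_\mu+\frac{|\delta u_\mu|}{\mu},\qquad V_\mu=v_\mu+\frac{|\delta v_\mu|}{\mu},\qquad
K_{\mu,z}f=\mu^2\,U_\mu\chi_{(a,z)}\int_z^bV_\mu f\,dy .
\]

\begin{thm}\label{thm2}
Let $n=1$. The conditions of Theorem \ref{thm1} hold if and only if the rank one operators $K_{\mu,z}$ and $K_{\mu,z}^*$, with $\mu>\sqrt c$ and $a<z<b$, form an $\ell^2$-bounded family on $L^p_w$. For $p=2$ this means that
\begin{equation}\label{A2}
\sup_{\mu>\sqrt c}\ \sup_{a<z<b}\ \mu^4\Big[\int_a^zU_\mu^2w\int_z^b\frac{V_\mu^2}{w}+\int_a^z\frac{U_\mu^2}{w}\int_z^bV_\mu^2w\Big]<\infty .
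\end{equation}
\end{thm}

For $\varphi_1=1$ and $c=0$ on $\mathbb R$, \eqref{A2} is equivalent to the $A_2$ condition. For $\varphi_1=e^x$ and $c=0$, it holds for $w=e^{\beta x}$ exactly when $|\beta|<2$. The associated Markov semigroup has $T_tw\,T_t(1/w)=e^{2\beta^2t}$, so these weights are not covered by \cite{DKP} unless $\beta=0$.

Both theorems rest on a result that needs no product structure. Let $M$ be a Riemannian manifold, not necessarily complete, and let $m$ be a measure with a positive continuous density. Put $Df=(\sqrt c\,f,\nabla f)$. Let $\F$ be a closed subspace of $\{f\in L^2(m):\nabla f\in L^2(m)\}$ on which $\int|Df|^2dm$ is a Dirichlet form. We call the associated operator $L=D^*D$ a \emph{diffusion operator}, and we write $J_t=(1+t^2L)^{-1}$.

\begin{thm}\label{thm3}
Let $L$ be a diffusion operator and let $w$ be any weight. Then $\M_L$ and $S_L$ are bounded on $L^2_w$ and on $L^2_{1/w}$ if and only if there is $A<\infty$ such that
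\begin{equation}\tag{H}\label{H}
\|J_tf\|_{L^2_v}^2+t^2\|DJ_tf\|_{L^2_v}^2\le A^2\|f\|^2_{L^2_v}\qquad\text{for all }t>0,\ v\in\{w,1/w\}.
\end{equation}
In this case $G_L$ is bounded on both spaces, and $L$ has there a bounded $H^\infty$ calculus of angle less than $\pi/2$. The bounds and the angle depend only on $A$.
\end{thm}

Our conditions are invariant under duality, so we characterize the boundedness of an operator together with that of its adjoint. We do not characterize the weights for a single Riesz transform on a single space, which can form a larger class, as the exponents in \cite{B1} show. For $p\ne2$ we do not claim that $\ell^2$-boundedness can be replaced by uniform boundedness.

Several known ideas enter the proof. The maximal function is compared with a composition of two weighted maximal operators, as in Lerner's proof of Muckenhoupt's theorem \cite{Le}. Our weighted operators are resolvents of auxiliary self-adjoint operators, a device familiar from the Kato problem \cite{AKM}. The square function estimate uses Rubio de Francia's iteration, and a semigroup form of the fact that the logarithm of an $A_1$ weight is in BMO. What replaces balls is a decomposition into joint level sets of two functions, each piece being estimated at the scale given by its own Rayleigh quotient.

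Section 2 collects the results that we quote. Section 3 contains the resolvent estimates, and the three theorems are proved in Section 4.

We write $X\lesi Y$ if $X\le CY$. In the proof of Theorem \ref{thm3}, constants depend only on $A$.

\section{Preliminaries}

\subsection{Weights and $\ell^2$-bounded families}
A weight is a measurable function with $0<w<\infty$ a.e. Our operators are defined on the unweighted space $L^2$, and boundedness on $L^p_w$ refers to functions in $L^2\cap L^p_w$.

A single bounded linear operator is $\ell^2$-bounded, by the Marcinkiewicz--Zygmund theorem. The property is preserved under sums, products, absolutely convex averages, and passage to adjoints on the dual space. We use the following theorem of Rubio de Francia \cite{RdF}, in the form given in \cite[Section 2.3]{KLW}.

\begin{thm}\label{RdF}
Let $1<p<\infty$, and let $\Gamma'$ be $\ell^2$-bounded on $L^p_w$ with constant $A$. For any $f,h\in L^p_w$ there is a weight $\omega$ such that every $T\in\Gamma'$ has norm $\lesi A$ on $L^2_\omega$, and
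\[
\|f\|_{L^2_\omega}\lesi\|f\|_{L^p_w},\qquad \|h\|_{L^p_w}\lesi\|h\|_{L^2_\omega}.
\]
\end{thm}

We apply it as follows. Suppose that an operator $\mathcal T$ is bounded on every space $L^2_\omega$ on which $\Gamma'$ is uniformly bounded, with a norm controlled by that bound. Letting $h\in L^p_w$ increase to $|\mathcal Tf|$, we see that $\mathcal T$ is bounded on every $L^p_w$ on which $\Gamma'$ is $\ell^2$-bounded.

\begin{thm}[\cite{Mu2}]\label{Hardy}
Let $U,V\ge0$ on $(a,b)$. The norm of $f\mapsto U(x)\int_x^bVf$ on $L^2_\omega$ is at most $2\sup_z\big(\int_a^zU^2\omega\big)^{1/2}\big(\int_z^bV^2/\omega\big)^{1/2}$.
\end{thm}

\subsection{Square functions of sectorial operators}
Let $\Sigma_\vartheta=\{z\ne 0:|\arg z|<\vartheta\}$. Let $H^\infty_0(\Sigma_\vartheta)$ consist of the holomorphic functions on $\Sigma_\vartheta$ that are $O(\min\{|z|,|z|^{-1}\}^\varepsilon)$ for some $\varepsilon>0$.

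\begin{thm}[McIntosh \cite{Mc}; see also {\cite[Chapter 7]{Ha}}]\label{McI}
Let $T$ be an operator on a Hilbert space with $\|z(z+T)^{-1}\|\lesi1$ for $|\arg z|\le\pi-\vartheta_0$, and let $\vartheta_0<\vartheta<\pi$. Suppose that, for one nonzero $\Psi\in H_0^\infty(\Sigma_\vartheta)$, the estimate
\[
\int_0^\infty\|\Psi(tT)f\|^2\frac{dt}t\lesi\|f\|^2
\]
holds for $T$ and for $T^*$. Then it holds for every $\Psi\in H_0^\infty(\Sigma_\vartheta)$. Moreover $\|F(T)\|\lesi\sup|F|$ for all bounded holomorphic $F$ on $\Sigma_\vartheta$, where $F(T)=0$ on the kernel of $T$. The constants depend only on the angles, the functions $\Psi$ and the constants in the hypotheses.
\end{thm}

\section{Some resolvent estimates}

In this section and in Sections 4.1 and 4.2, $L$ is a diffusion operator and \eqref{H} holds. We put $\sigma=1/w$ and $\|f\|_w=\|f\|_{L^2_w}$. Since \eqref{H} is symmetric, every statement remains true when $w$ and $\sigma$ are exchanged. Integrals are taken with respect to $m$.

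\emph{We may assume that $w$ and $\sigma$ are bounded.} Indeed, let $T$ be linear, with norm at most $A$ on $L^2$ and on $L^2_w$. Then $T$ has norm at most $\sqrt2A$ for the weight $\max\{w,1/N\}$. The same holds for $\min\{w,N\}$, as one sees by splitting $f$ along the set $\{w\le N\}$. Hence \eqref{H} holds, with constant $2A$, for $w_N=\min\{\max\{w,1/N\},N\}$. Estimates that are uniform in $N$ pass to $w$ by Fatou's lemma and dominated convergence.

We use the following standard facts. Lipschitz functions of finitely many elements of $\F$ belong to $\F$ if they vanish at the origin. The operator $J_t$ is given by a symmetric kernel $J_t(x,dy)\ge0$ with $J_t1\le1$, and
\begin{equation}\label{res}
\int (J_tf)\,g+t^2\int DJ_tf\cdot Dg=\int fg,\qquad g\in\F .
\end{equation}
By \eqref{res} and \eqref{H} for $\sigma$, we have $\int(h-J_th)g=t^2\int Dh\cdot DJ_tg\le At\|Dh\|_w\|g\|_\sigma$. Thus
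\begin{equation}\label{jack}
\|h-J_th\|_w\le At\|Dh\|_w,\qquad h\in\F.
\end{equation}

The form $\int|Df|^2w$ on $\F$ is a Dirichlet form on $L^2_w$. Let $L_w$ be its self-adjoint operator and $\Pi^w_t=(1+t^2L_w)^{-1}$. This is a positive operator, and it satisfies \eqref{res} with $w\,dm$ in place of $dm$.

Fix $s\in[1,2]$, put $t_j=2^js$, and write $J_j$ and $\Pi^w_j$ for the resolvents at $t_j$. The Hopf--Dunford--Schwartz maximal theorem and the spectral theorem give
\begin{equation}\label{free}
\Big\|\sup_j\Pi_j^w|f|\Big\|_w^2+\sum_jt_j^2\|D\Pi^w_jf\|_w^2+\sum_j\|(\Pi^w_j-\Pi^w_{j-1})f\|_w^2\lesi\|f\|_w^2
\end{equation}
with an absolute constant. The same holds for the weight $\sigma$, and for the weight $1$ with $\Pi_j^1=J_j$.

\subsection{Local estimates}
The first lemma plays the role of the $A_2$ condition on a ball.

\begin{lem}\label{lem-A2}
Let $0\le\theta\in\F$ satisfy $2At\|D\theta\|_\sigma\le\|\theta\|_\sigma$. Then
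\[
\|\theta\|_\sigma^2\le4A^2\int\theta\,\Pi_t^w(\sigma\theta).
\]
\end{lem}

\begin{proof}
Let $\zeta=J_t(\sigma\theta)$. By \eqref{H}, $\|\zeta\|_w^2+t^2\|D\zeta\|_w^2\le A^2\|\theta\|_\sigma^2$. By \eqref{res},
\[
\|\theta\|_\sigma^2=\int\zeta\theta+t^2\int D\zeta\cdot D\theta\le\int\zeta\theta+\tfrac12\|\theta\|_\sigma^2 .
\]
Let $\pi=\Pi^w_t(\sigma\theta)$. Then $\int\zeta\theta=\int(\pi\zeta+t^2D\pi\cdot D\zeta)w$ and $\|\pi\|_w^2+t^2\|D\pi\|_w^2=\int\theta\pi$. The Cauchy--Schwarz inequality gives $\int\zeta\theta\le A\|\theta\|_\sigma(\int\theta\pi)^{1/2}$, and the lemma follows.
\end{proof}

The second lemma replaces the Poincar\'e inequality. For $h\ge0$ put
\[
O_th(x)=h(x)-\int\min\{h(x),h(y)\}\,J_t(x,dy)\ge0 .
\]

\begin{lem}\label{lem-osc}
For $0\le h\in\F$ and $0<\varepsilon\le1/2$,
\[
\|(O_th-2\varepsilon h)_+\|_w\lesi\varepsilon^{-1}t\|Dh\|_w .
\]
\end{lem}

\begin{proof}
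Let $\beta$ run over the integer powers of $1+\varepsilon$. Let $\tau_\beta$ be the trapezoidal function equal to $1$ on $[\beta,(1+\varepsilon)\beta]$ and supported in $[(1-\varepsilon)\beta,(1+2\varepsilon)\beta]$. If $\beta\le h(x)<(1+\varepsilon)\beta$, then $\min\{h(x),h(y)\}\ge(1-\varepsilon)\beta\,\tau_\beta(h(y))$ and $\tau_\beta(h(x))=1$. Hence
\[
O_th(x)\le2\varepsilon h(x)+\beta\,\big|(I-J_t)\tau_\beta(h)(x)\big|.
\]
The supports of the $\tau_\beta$ have bounded overlap, so $\sum_\beta\beta^2|D\tau_\beta(h)|^2\lesi\varepsilon^{-2}|Dh|^2$. Now apply \eqref{jack} to each $\tau_\beta(h)$ and sum the squares.
\end{proof}

\subsection{Analyticity of the semigroup}

\begin{prop}\label{prop-an}
There is $\vartheta_0<\pi/2$, depending only on $A$, such that $z(z+L)^{-1}$ has norm $\lesi1$ on $L^2_w$ for $|\arg z|\le\pi-\vartheta_0$.
\end{prop}

\begin{proof}
For $\operatorname{Re}z>0$ we have $|(z+L)^{-1}f|\le(\operatorname{Re}z+L)^{-1}|f|$. By this and a Neumann series, it suffices to treat purely imaginary $z$. Multiplying $D$ by a constant affects neither \eqref{H} nor the lemmas above. By this scaling and complex conjugation, we may take $z=i$.

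Put $T_t=(1+it^2+t^2L)^{-1}$. Then $|T_tf|\le J_t|f|$, and $T_t$ has norm at most $t^{-2}$ on $L^2$. Since
\[
(i+L)^{-1}=t^2T_t(I+T_t)(I-T_t^2)^{-1},
\]
it is enough to find $t$, depending only on $A$, such that $T_t^2$ has norm at most $1/2$ on $L^2_w$.

Let $0<4r<t$. The resolvent identity $T_t=(1-r^2/t^2)T_rT_t+(r^2/t^2)T_r$ gives
\begin{equation}\label{T2}
\|T_t^2\|_{L^2_w\to L^2_w}\le\|T_tT_rT_t\|_{L^2_w\to L^2_w}+A^2r^2/t^2 .
\end{equation}
Let $\|f\|_w=\|g\|_\sigma=1$. By density we may assume that $f$ and $g$ vanish nowhere. Put $\phi=J_t|f|$ and $\psi=J_t|g|$, which are positive a.e. We must estimate $\int T_r(T_tf)\,T_tg$, where $|T_tf|\le\phi$ and $|T_tg|\le\psi$.

Split both $T_tf$ and $T_tg$ along the sets
\[
E_{a,b}=\{2^a\le\phi<2^{a+1},\ 2^b\le\psi<2^{b+1}\},\qquad a,b\in\mathbb Z.
\]
By the $L^2$ bound for $T_r$, the pairs $E_{a,b}$, $E_{a',b'}$ with $|a-a'|\le1$ and $|b-b'|\le1$ contribute at most
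\[
Cr^{-2}\sum_{a,b}2^{a+b}m(E_{a,b})\lesi r^{-2}\int\phi\psi\lesi r^{-2}.
\]
If $x,y$ lie in any other pair, then $\phi(y)\le2|\phi(x)-\phi(y)|$ or $\psi(x)\le2|\psi(x)-\psi(y)|$. These pairs therefore contribute at most
\[
2\int\psi\,N\phi+2\int\phi\,N\psi,\qquad\text{where } Nh(x)=\int|h(x)-h(y)|\,J_r(x,dy).
\]
We have $Nh\le2O_rh+J_rh-h$. Also $\|\phi\|_w\le A$ and $\|D\phi\|_w\le A/t$. Lemma \ref{lem-osc} with $\varepsilon=(r/t)^{1/2}$, together with \eqref{jack}, gives $\|N\phi\|_w\lesi(r/t)^{1/2}$. Likewise $\|N\psi\|_\sigma\lesi(r/t)^{1/2}$.

Thus \eqref{T2} is $\lesi r^{-2}+(r/t)^{1/2}$. Choose first $r$ and then $t$ large.
\end{proof}

\subsection{A Carleson measure estimate}
Put $P_j=\prod_{i\le j}J_i$, which converges strongly. The resolvent identity gives $J_iJ_k\le(1-4^{i-k})^{-1}J_k$ for $i<k$, as positive operators. Hence
\begin{equation}\label{prod}
J_kJ_{k-1}\cdots J_{j+1}\le2J_k\quad(j<k),\qquad P_k\le2J_k .
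\end{equation}
The operator $P_j$ is positive, symmetric and injective, so $P_j\phi>0$ a.e.\ if $\phi>0$ a.e.

\begin{lem}\label{lem-Carl}
Let $0<\phi\in L^2$ satisfy $J_j\phi\le B\phi$ for all $j$, where $B\ge1$. Put $\phi_j=P_j\phi$ and $\rho_j=|\phi_j-\phi_{j-1}|/(\phi_j+\phi_{j-1})$. Then
\begin{equation}\label{qm}
\phi_k\le2B\phi,\qquad \phi_k\le2B\phi_j\quad(k\ge j),
\end{equation}
and for every $0\le\xi\in L^2$,
\[
\sum_j\int(J_j\xi)^2\rho_j^2\lesi(1+\log B)\|\xi\|_{L^2}^2 .
\]
\end{lem}

\begin{proof}
The inequalities \eqref{qm} follow from \eqref{prod} and $P_k=P_jJ_k\cdots J_{j+1}$.

Put $r_j=\phi_{j-1}/\phi_j$. We first show that
\begin{equation}\label{picone}
\int\Xi^2(r_j-1)\le t_j^2\int|D\Xi|^2,\qquad 0\le\Xi\in\F .
\end{equation}
By truncation we may assume that $\Xi$ is bounded. Since $\phi_j=J_j\phi_{j-1}$, we can test \eqref{res} with $\Xi^2/(\phi_j+\varepsilon)$. Picone's inequality
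\[
D\phi_j\cdot D\big(\Xi^2/(\phi_j+\varepsilon)\big)\le|D\Xi|^2
\]
then gives \eqref{picone} as $\varepsilon\to0$.

Fix a finite range $j_0\le j\le j_1$ and put $\Xi_j=\max_{j\le k\le j_1}J_k\xi$. Then $|D\Xi_j|^2\le\sum_{k\ge j}|DJ_k\xi|^2$. So \eqref{free} for the weight $1$ yields
\[
\|\Xi_{j_0}\|_{L^2}^2+\sum_jt_j^2\int|D\Xi_j|^2\lesi\|\xi\|_{L^2}^2 .
\]
The sequence $\Xi_j$ is nonincreasing. By \eqref{qm}, the partial sums of $-\log r_j$ are at most $\log2B$. Summation by parts gives $-\sum_j\Xi_j^2\log r_j\le\Xi_{j_0}^2\log2B$. Finally,
\[
\rho_j^2\le4(\sqrt{r_j}-1)^2\le4(r_j-1-\log r_j).
\]
Multiply by $\Xi_j^2$, sum over $j$, integrate, and use \eqref{picone}.
\end{proof}

\section{Singular integrals in the Sturm--Liouville setting}

\subsection{The maximal function}
We first treat the maximal function of the resolvents.

\begin{prop}\label{prop-max}
We have $\big\|\sup_{t>0}J_t|f|\big\|_w\lesi\|f\|_w$.
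\end{prop}

\begin{proof}
Let $f\ge0$. Since $J_t\le4J_j$ for $t_{j-1}\le t\le t_j$, it suffices to estimate $\sup_jJ_jf$. Put
\[
F_j=\Pi^\sigma_j(wf),\qquad F^*=\sup_jF_j,\qquad k_j=\Pi_j^w(\sigma F^*),
\]
\[
e_j=t_j\|DF_j\|_\sigma+t_j\|Dk_j\|_w+\sum_{i<j}2^{i-j}\|k_i-k_j\|_w .
\]
The last sum is at most $\sum_{l\le j}2^{l-j}\|k_l-k_{l-1}\|_w$. Applying \eqref{free} first with $\sigma$ and then with $w$, we obtain
\[
\Big\|\sup_jk_j\Big\|_w^2+\sum_je_j^2\lesi\|f\|_w^2 .
\]
Hence it is enough to find $C_0$, depending only on $A$, such that
\begin{equation}\label{key}
\|(J_jf-C_0k_j)_+\|_w\lesi e_j\qquad\text{for all }j .
\end{equation}

Fix $j$ and $\eta\ge0$ with $\|\eta\|_w=1$, and put $g=J_j(w\eta)\ge0$. By \eqref{H}, $\|g\|_\sigma\le A$ and $t_j\|Dg\|_\sigma\le A$. The equations for $F_j$ and for $g$ give
\begin{align*}
\int(J_jf)\eta w&=\int fg=\int F_jg\,\sigma+t_j^2\int DF_j\cdot Dg\,\sigma\le\int F_jg\,\sigma+Ae_j,\\
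\int k_jg&=\int k_j\eta w-t_j^2\int Dk_j\cdot Dg\le\int k_j\eta w+Ae_j .
\end{align*}
Therefore \eqref{key} follows from
\begin{equation}\label{key2}
\int F_jg\,\sigma\lesi\int k_jg+e_j .
\end{equation}

To prove \eqref{key2}, fix a Lipschitz function $0\le\tau\le1$ that equals $1$ on $[1,2]$ and vanishes outside $(1/2,4)$. For $a,b\in\mathbb Z$ put
\[
\theta_{ab}=\tau(2^{-a}F_j)\,\tau(2^{-b}g),\qquad E_{ab}=\{2^{a-1}<F_j<2^{a+2},\ 2^{b-1}<g<2^{b+2}\}.
\]
Each point lies in at most nine of the sets $E_{ab}$. We have
\[
\int F_jg\,\sigma\le4\sum_{a,b}2^{a+b}\|\theta_{ab}\|_\sigma^2,\qquad \sum_{a,b}4^b\|\theta_{ab}\|_\sigma^2\lesi\|g\|_\sigma^2\lesi 1 .
\]
Let $x_{ab}=\|\chi_{E_{ab}}DF_j\|_\sigma$ and $y_{ab}=\|\chi_{E_{ab}}Dg\|_\sigma$. Then $\sum x_{ab}^2\lesi\|DF_j\|_\sigma^2$ and $\sum y_{ab}^2\lesi t_j^{-2}$. By the chain rule,
\[
\|D\theta_{ab}\|_\sigma\lesi2^{-a}x_{ab}+2^{-b}y_{ab}.
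\]
Discard the pairs with $\theta_{ab}=0$. Let $i(a,b)$ be the largest $i\le j$ such that $2At_i\|D\theta_{ab}\|_\sigma\le\|\theta_{ab}\|_\sigma$. By maximality,
\begin{equation}\label{own}
\|\theta_{ab}\|_\sigma\lesi t_i\,(2^{-a}x_{ab}+2^{-b}y_{ab})\qquad\text{if } i=i(a,b)<j .
\end{equation}

\smallskip
\noindent\textbf{Case 1: $i(a,b)<j$ and $2^{-a}x_{ab}\ge2^{-b}y_{ab}$.} By \eqref{own}, $2^a\|\theta_{ab}\|_\sigma\lesi t_jx_{ab}$. The sum over these pairs therefore satisfies
\[
\sum2^{a+b}\|\theta_{ab}\|_\sigma^2\lesi t_j\sum x_{ab}\,2^b\|\theta_{ab}\|_\sigma\lesi t_j\|DF_j\|_\sigma\le e_j .
\]

\smallskip
\noindent\textbf{Case 2: the remaining pairs.} Apply Lemma \ref{lem-A2} at the scale $t_i$, where $i=i(a,b)$. Since $2^a\theta_{ab}\le2F^*$, we get
\[
2^{a+b}\|\theta_{ab}\|^2_\sigma\lesi\int2^b\theta_{ab}\,k_i .
\]
Let $g_i$ be the sum of $2^b\theta_{ab}$ over the pairs of Case 2 with $i(a,b)=i$. Then $\sum_{i\le j}g_i\lesi g$. For $i<j$, \eqref{own} gives $2^b\|\theta_{ab}\|_\sigma\lesi t_iy_{ab}$, and so $\|g_i\|_\sigma\lesi2^{i-j}$ by bounded overlap. Hence the sum over Case 2 is at most a constant times
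\[
\sum_{i\le j}\int k_ig_i\le\int k_j\sum_{i\le j}g_i+\sum_{i<j}\|k_i-k_j\|_w\|g_i\|_\sigma\lesi\int k_jg+e_j .
\]
This proves \eqref{key2}.
\end{proof}

\subsection{The square functions}
Put $\Delta_j=P_{j-1}-P_j=t_j^2LP_j$, and note that $\Delta_j=4J_j\Delta_{j-1}$.

\begin{prop}\label{prop-sq}
We have $\sum_j\|\Delta_jf\|_w^2\lesi\|f\|_w^2$.
\end{prop}

\begin{proof}
Let $\mathsf S$ be the least constant such that $\sum_j\|\Delta_jf\|_v^2\le\mathsf S^2\|f\|_v^2$ for both $v=w$ and $v=\sigma$. It is finite, because $w$ and $\sigma$ are bounded. From $DP_j=\sum_{k>j}D\Delta_k=4\sum_{k>j}DJ_k\Delta_{k-1}$ and \eqref{H} we obtain
\begin{equation}\label{grad}
\sum_jt_j^2\|DP_jf\|_v^2\lesi\mathsf S^2\|f\|_v^2,\qquad v\in\{w,\sigma\} .
\end{equation}

\smallskip
\noindent\textbf{Step 1.} We claim that for every integer $\ell\ge1$ and all real $f,g$ with $\|f\|_w=\|g\|_\sigma=1$,
\begin{equation}\label{bil}
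\sum_j\int|\Delta_jf|\,|\Delta_jg|\lesi\ell^2+2^{-\ell}\mathsf S^2 .
\end{equation}

Let $\mathcal Jh=\sup_jJ_j|h|$, and let $C_1$ be its bound on $L^2_w$ from Proposition \ref{prop-max}. Choose $f_0>0$ with $f_0\ge|f|$ and $\|f_0\|_w\le2$, and put $\Phi=\sum_{k\ge0}(2C_1)^{-k}\mathcal J^kf_0$. Then $\Phi\ge f_0$, $\|\Phi\|_w\le4$ and $\mathcal J\Phi\le2C_1\Phi$. So $f=(2\Phi+f)-2\Phi$ is a difference of two functions $\phi$ that satisfy $\|\phi\|_w\lesi1$ and the hypothesis of Lemma \ref{lem-Carl} with $B\lesi1$. The same applies to $g$ in $L^2_\sigma$.

It thus suffices to prove \eqref{bil} for two such functions $\phi$ and $\psi$. Let $\phi_j,\rho_j$ and $\psi_j,\tilde\rho_j$ be associated with them as in Lemma \ref{lem-Carl}. By \eqref{qm},
\begin{equation}\label{incr}
|\Delta_j\phi|\lesi\rho_j\phi_{j-1},\qquad|\Delta_j\psi|\lesi\tilde\rho_j\psi_{j-1},\qquad 0\le\rho_j,\tilde\rho_j\le1.
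\end{equation}
With $t=t_{j-\ell}$, define
\[
Y_j=\{O_t\phi_{j-1}>\phi_{j-1}/4\},\qquad\tilde Y_j=\{O_t\psi_{j-1}>\psi_{j-1}/4\}.
\]
Lemma \ref{lem-osc} with $\varepsilon=1/16$ gives $\|\chi_{Y_j}\phi_{j-1}\|_w\lesi2^{-\ell}t_j\|D\phi_{j-1}\|_w$. By \eqref{incr} and \eqref{grad},
\[
\sum_j\int_{Y_j}|\Delta_j\phi||\Delta_j\psi|\lesi2^{-\ell}\sum_jt_j\|D\phi_{j-1}\|_w\|\Delta_j\psi\|_\sigma\lesi2^{-\ell}\mathsf S^2 .
\]
The sets $\tilde Y_j$ are treated in the same way.

Now let $x\notin Y_j\cup\tilde Y_j$. Apply the inequality $\sqrt{ab}\ge\min\{a,1\}+\min\{b,1\}-1$ with
\[
a=\phi_{j-1}(y)/\phi_{j-1}(x),\qquad b=\psi_{j-1}(y)/\psi_{j-1}(x),
\]
and integrate against $J_t(x,dy)$. The right side integrates to at least $\frac34+\frac34-1=\frac12$. Put $\xi=\sqrt{\phi\psi}$, so that $\|\xi\|_{L^2}\lesi1$. By \eqref{qm}, at the point $x$ we have
\[
\sqrt{\phi_{j-1}\psi_{j-1}}\le2J_{j-\ell}\big(\sqrt{\phi_{j-1}\psi_{j-1}}\,\big)\lesi J_{j-\ell}\,\xi .
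\]
Hence, outside $Y_j\cup\tilde Y_j$,
\[
|\Delta_j\phi||\Delta_j\psi|\lesi(J_j\xi)^2(\rho_j^2+\tilde\rho_j^2)+(J_j\xi-J_{j-\ell}\xi)^2 .
\]
After integration and summation, the first term is $\lesi1$ by Lemma \ref{lem-Carl}. The second is $\lesi\ell^2$ by \eqref{free} for the weight $1$. This proves \eqref{bil}.

\smallskip
\noindent\textbf{Step 2.} Put $N=\ell^2+2^{-\ell}\mathsf S^2$, and let $v\in\{w,\sigma\}$. By \eqref{bil}, every finite sum $\sum_j\pm\Delta_j^2$ has norm $\lesi N$ on $L^2_v$. Averaging over the signs gives $\sum_j\|\Delta_j^2f\|_v^2\lesi N^2\|f\|_v^2$.

For $k>j$ we have the two identities
\[
\Delta_j\Delta_k=4^{k-j}J_k\cdots J_{j+1}\Delta_j^2=4^{j-k+1}P_j(I-J_k)\Delta_{k-1}.
\]
Write $\Delta_jf=\sum_k\Delta_j\Delta_kf$. Use the first identity for $|j-k|\le d$ and the second for $|j-k|>d$, exchanging $j$ and $k$ when $k<j$. By \eqref{prod} and \eqref{H},
\[
\mathsf S\le C(d)N+C4^{-d}\mathsf S .
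\]
Fixing $d$ large, we obtain $\mathsf S\le C_2(\ell^2+2^{-\ell}\mathsf S^2)$ for all $\ell\ge1$. Take the least $\ell\geq1$ with $2^\ell\ge2C_2\mathsf S$. Then $\mathsf S\lesi\log^2(2+\mathsf S)$, and so $\mathsf S\lesi1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We have $J_t=t^{-2}\int_0^\infty e^{-r/t^2}e^{-rL}dr$. Hence $|J_tf|\le\M_Lf$, and $|tDJ_tf|\le S_Lf$ by the Cauchy--Schwarz inequality. So \eqref{H} is necessary.

Assume \eqref{H}. We have $\Delta_j=\Psi(t_j^2L)$, where $\Psi(z)=z\prod_{i\ge0}(1+4^{-i}z)^{-1}$ belongs to $H^\infty_0(\Sigma_{\pi/2})$. Integrating Proposition \ref{prop-sq} over $s\in[1,2]$ gives
\[
\int_0^\infty\|\Psi(tL)f\|_v^2\frac{dt}t\lesi\|f\|_v^2,\qquad v\in\{w,\sigma\}.
\]
The adjoint of $L$ on $L^2_w$ is unitarily equivalent to $L$ on $L^2_\sigma$. Proposition \ref{prop-an} and Theorem \ref{McI}, with $\vartheta_0<\vartheta<\pi/2$, now give the $H^\infty$ calculus. They also give the quadratic estimate for every function in $H_0^\infty(\Sigma_\vartheta)$. In particular, $G_L$ is bounded.

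As in Stein \cite{St}, integration by parts gives
\[
|e^{-tL}f|\le\Big|\frac1t\int_0^te^{-rL}f\,dr\Big|+G_Lf\le eJ_{\sqrt t}|f|+G_Lf .
\]
So $\M_L$ is bounded, by Proposition \ref{prop-max}.

Finally, let $\Psi_1(z)=z(1+z)e^{-z}$. By \eqref{H},
\[
\|De^{-tL}f\|_v\le\int_t^\infty\|DLe^{-rL}f\|_v\,dr\le A\int_t^\infty r^{-3/2}\|\Psi_1(rL)f\|_v\,dr .
\]
Hardy's inequality and the quadratic estimate for $\Psi_1$ show that $S_L$ is bounded.
\end{proof}

\subsection{The Riesz transforms}
We return to the product setting. Fix $\alpha$ and $j$. Let $\alpha'$ be obtained from $\alpha$ by changing its $j$-th entry, with $\alpha'=\alpha$ if $j=0$. Then $(\delta_j^\alpha)^*=\delta_j^{\alpha'}$. The polar decomposition of $\delta_j$ shows that
\begin{equation}\label{int}
F(L_{\alpha'})\,\delta_j^\alpha\subset\delta^\alpha_j\,F(L_\alpha)
\end{equation}
for bounded Borel functions $F$. In particular, $\Gamma$ is closed under taking adjoints. So condition (a) of Theorem \ref{thm1} holds on $L^p_w$ if and only if it holds on the dual space.

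\begin{proof}[Proof of Theorem \ref{thm1}]
Assume (a). By Theorem \ref{RdF} and the remark following it, we may take $p=2$. Then $\Gamma$ is uniformly bounded on $L^2_w$ and on $L^2_{1/w}$.

Put $\varphi^\alpha=\prod_{\alpha_j=0}\varphi_j\prod_{\alpha_j=1}\varphi_j^{-1}$ and $dm=(\varphi^\alpha)^2dx$. The map $f\mapsto f/\varphi^\alpha$ is an isometry from $L^2(v\,dx)$ onto $L^2(v\,dm)$ for every weight $v$. For $j\geq1$ it carries $\delta_j^\alpha$ to $\pm\partial_j$, and it carries $L_\alpha$ to a diffusion operator. This operator satisfies \eqref{H}. So Theorem \ref{thm3} gives all the assertions about $\M_{L_\alpha}$, $G_{L_\alpha}$, $S_{L_\alpha}$ and the functional calculus.

Put $Q^\alpha_t=t^2L_\alpha e^{-t^2L_\alpha}$. By the spectral theorem and \eqref{int}, there is a numerical constant $\kappa$ such that
\[
R^j_\alpha=\kappa\int_0^\infty t\delta_j^\alpha J^\alpha_t\,(Q_t^\alpha)^2\,\frac{dt}t=\kappa\int_0^\infty Q_t^{\alpha'}\,(t\delta^\alpha_jJ_t^\alpha)\,Q_t^\alpha\,\frac{dt}t .
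\]
The middle factor belongs to $\Gamma$. Hence
\[
|\langle R^j_\alpha f,g\rangle|\lesi\|G_{L_\alpha}f\|_{L^2_w}\|G_{L_{\alpha'}}g\|_{L^2_{1/w}}\lesi\|f\|_{L^2_w}\|g\|_{L^2_{1/w}} .
\]
The same holds with $1/w$ in place of $w$. This proves (b).

Conversely, assume (b), and drop $\alpha$ from the notation. The operators $J_t$ are positive and symmetric, and $J_t|f|\le\M_L|f|$. So $(f_i)\mapsto(J_{t_i}f_i)$ is bounded on $L^p_w(\ell^\infty)$ and, by duality, on $L^p_w(\ell^1)$. By interpolation, $\{J_t\}$ is $\ell^2$-bounded.

Next, $L^{-1/2}=\frac2\pi\int_0^\infty J_r\,dr$ off the kernel of $L$, and therefore
\[
t\delta_jJ_t=R^j\,tL^{1/2}J_t=\frac2\pi R^j\Big[\frac1t\int_0^tJ_r(I-J_t)\,dr+t\int_t^\infty(I-J_r)J_t\,\frac{dr}{r^2}\Big].
\]
Both integrals are averages of operators from an $\ell^2$-bounded family. This proves (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $H_\mu=(\delta^*\delta+\mu^2)^{-1}$ and $\tilde H_\mu=(\delta\delta^*+\mu^2)^{-1}$. Let $\Gamma_\mu$ consist of the four operators
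\[
\mu^2H_\mu,\qquad\mu\delta H_\mu,\qquad\mu\delta^*\tilde H_\mu=(\mu\delta H_\mu)^*,\qquad\mu^2\tilde H_\mu .
\]
For $x<y$ their kernels are, respectively,
\[
\mu^2u_\mu(x)v_\mu(y),\quad\mu\,\delta u_\mu(x)v_\mu(y),\quad\mu\,u_\mu(x)\delta v_\mu(y),\quad-\delta u_\mu(x)\,\delta v_\mu(y).
\]
The moduli of these kernels add up to $\mu^2U_\mu(x)V_\mu(y)$. For $x>y$ the same holds with $x$ and $y$ exchanged. If $\mu^2=t^{-2}+c$, each member of $\Gamma$ with parameter $t$ is a member of $\Gamma_\mu$ multiplied by a number in $[0,1]$.

Suppose that $K_{\mu,z}$ and $K^*_{\mu,z}$ are uniformly bounded on $L^2_\omega$. Computing the norms of these rank one operators shows that this is exactly \eqref{A2} for $\omega$. By Theorem \ref{Hardy} and its adjoint form, $\bigcup_\mu\Gamma_\mu$ is uniformly bounded on $L^2_\omega$, and hence so is $\Gamma$. By Theorem \ref{thm1}, all the operators in (b) are bounded on $L^2_\omega$. If the rank one family is $\ell^2$-bounded on $L^p_w$, it is also $\ell^2$-bounded on the dual space. Theorem \ref{RdF} then gives (b).

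Conversely, assume (a) and (b). With $\mu^2=t^{-2}+c$ we have
\[
\mu^2H_\mu=J^0_t+(R^0_0)^2(I-J^0_t),\qquad (t^{-1}+\sqrt c)\,\delta H_\mu=t\delta J^0_t+R^1_0R^0_0(I-J^0_t),
\]
and similarly for $\tilde H_\mu$. Since $\mu\le t^{-1}+\sqrt c$, the family $\bigcup_\mu\Gamma_\mu$ is $\ell^2$-bounded on $L^p_w$. So are the compressions $\chi_{(a,z)}T\chi_{(z,b)}$ and $\chi_{(z,b)}T\chi_{(a,z)}$ of its members. These have rank one. Replacing their kernels by their moduli amounts to multiplying on both sides by unimodular functions, which preserves $\ell^2$-boundedness. Adding the four resulting operators gives $K_{\mu,z}$ in the first case and $K_{\mu,z}^*$ in the second.
\end{proof}

\end{document}
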